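\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{{\overline{\Omega}}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Mat}{\R^{N\times n}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

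\title[Vectorial $\infty$-eigenvalue problems: a short proof]{A short derivation of the divergence system for vectorial $\infty$-eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P30, 35J92, 49J45, 49K20}

\keywords{$\infty$-Eigenvalue problem; supremal functionals; $L^p$ approximation; measure coefficients.}


\begin{abstract}
Let $\Omega\Subset\mathbb R^n$ be open, $f\in C^1(\mathbb R^{N\times n})$ and $g\in C^1(\mathbb R^N)$. We consider the minimisation of $\|f(\mathrm Du)\|_{L^\infty(\Omega)}$ over $W^{1,\infty}_0(\Omega;\mathbb R^N)$ subject to $\|g(u)\|_{L^\infty(\Omega)}=1$. Katzourakis proved that, for quasiconvex $f$ and under suitable growth conditions, a limit of $L^p$ minimisers solves this problem and satisfies a divergence system with measure coefficients. For quadratic $f$ he also identified the leading coefficient. We give a short proof of both theorems. The first is deduced from one scaling inequality, and the second from the non-negativity of one convex functional on continuous matrix fields. The argument needs no regularity of $\partial\Omega$, and it extends the second theorem to strictly convex $f$ and non-homogeneous $g$.
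\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec1}

Let $n,N\in\N$ and let $\Om\Subset\R^n$ be a non-empty open set. Given $f:\Mat\to\R$ and $g:\R^N\to\R$, the generalised $\infty$-eigenvalue problem asks for a map which attains
\begin{equation}\label{Pinf}
\inf\Big\{\|f(\D v)\|_{L^\infty(\Om)}\ :\ v\in W^{1,\infty}_0(\Om;\R^N),\ \|g(v)\|_{L^\infty(\Om)}=1\Big\},
\end{equation}
and for a system of PDEs which this map satisfies.

The scalar Euclidean case goes back to Juutinen--Lindqvist--Manfredi \cite{JLM}, who worked with viscosity solutions. Divergence equations with measure coefficients were obtained as limits of $p$-Laplace equations by Bouchitt\'e--Buttazzo--De Pascale \cite{BBD} in mass optimisation, by Evans--Yu \cite{EY} for $\infty$-harmonic functions, and by Champion--De Pascale--Jimenez \cite{CDJ} for the scalar eigenvalue problem. Bungert--Korolev \cite{BK} treated the last problem by convex analysis, without $L^p$ approximation. The vectorial problem \eqref{Pinf} was solved by Katzourakis \cite[Theorems 1 and 2]{K}, and our purpose is to give a short proof of his two theorems.

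The proof in \cite{K} builds convergent families of normalised competitors by means of Danskin's theorem, and then applies the Lagrange multiplier theorem in Banach spaces. The recent higher order extension by Chang--Katzourakis \cite{ChK} proceeds in the same way. To identify the leading coefficient, \cite{K} further uses mollifiers built on transversal vector fields of Lipschitz domains \cite{HMT}, and Hutchinson's theory of measure-function pairs \cite{H}. This step is left aside as considerably more technical in the second order work of Clark--Katzourakis \cite{ClK}, and such pairs are also used for related supremal problems in \cite{KM,M}. We need none of these tools.

Our hypotheses on $f$ and $g$ are those of \cite{K}. For some positive constants $C_1,\dots,C_8$ and exponents $\al>1$ and $\beta\le(\al-1)/\al$, we assume
\begin{equation}\label{Hf}
\left\{
\begin{array}{ll}
(a) & f\in C^1(\Mat),\\[2pt]
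(b) & f\text{ is quasiconvex in the sense of Morrey},\\[2pt]
(c) & 0<C_1f(X)\le\p f(X):X\le C_2f(X)\ \text{ for }X\neq0,\\[2pt]
(d) & C_4|X|^\al-C_3\le f(X)\le C_5|X|^\al+C_6\ \text{ and}\\[2pt]
 & |\p f(X)|\le C_5f(X)^\beta+C_6\ \text{ for all }X,
\end{array}
\right.
\end{equation}
and
\begin{equation}\label{Hg}
\left\{
\begin{array}{ll}
(a) & g\in C^1(\R^N),\\[2pt]
(b) & 0<C_7\,g(\eta)\le\p g(\eta)\cdot\eta\le C_8\,g(\eta)\ \text{ for }\eta\neq0.
\end{array}
\right.
\end{equation}
The coercivity of $g$, also assumed in \cite{K}, follows from \eqref{Hg}. All $L^p$ norms are taken with respect to the probability measure $\mL^n\llcorner\Om/\mL^n(\Om)$, and $R_\Om$ denotes the inradius of $\Om$.

\begin{theorem}\label{thm1}
Assume \eqref{Hf} and \eqref{Hg}.

\smallskip
\noindent{\rm(A)} The infimum \eqref{Pinf} is attained by a map $u_\infty\in W^{1,\infty}_0(\Om;\R^N)$, and its value $\La_\infty=\|f(\D u_\infty)\|_{L^\infty(\Om)}$ is positive.

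\smallskip
\noindent{\rm(B)} There are measures $M_\infty\in\mM(\bOm;\Mat)$ and $\nu_\infty\in\mM(\bOm)$ such that
\[
\Div M_\infty+\La_\infty\,\p g(u_\infty)\,\nu_\infty=0\ \text{ in }\Om,\qquad u_\infty=0\ \text{ on }\p\Om,
\]
in the sense that
\begin{equation}\label{PDE}
\int_\bOm\D\phi:\d M_\infty=\La_\infty\int_\bOm\p g(u_\infty)\cdot\phi\,\d\nu_\infty\qquad\text{for all }\phi\in C^1_0(\bOm;\R^N).
\end{equation}
Moreover, if $|\eta|=1$ and $s_\eta>0$ is the solution of $g(s_\eta\eta)=1$, then
\begin{equation}\label{bounds}
\bigg(\max\bigg\{\frac{C_4^{1/\al}}{\diam(\Om)\|\p g\|_{L^\infty(\{g\le1\})}}-C_3^{1/\al},\,0\bigg\}\bigg)^{\!\al}\le\La_\infty\le C_5\Big(\frac{s_\eta}{R_\Om}\Big)^{\!\al}+C_6.
\end{equation}

\noindent{\rm(C)} There is a sequence $(p_j)_1^\infty\subseteq(n,\infty)$ tending to $\infty$ with the following properties. For each $p=p_j$, the infimum
\begin{equation}\label{Pp}
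\inf\Big\{\|f(\D v)\|_{L^p(\Om)}\ :\ v\in W^{1,\al p}_0(\Om;\R^N),\ \|g(v)\|_{L^p(\Om)}=1\Big\}
\end{equation}
is attained by a map $u_p$, which for some $\La_p>0$ is a weak solution of
\begin{equation}\label{ELp}
\Div\big(f(\D u_p)^{p-1}\p f(\D u_p)\big)+\La_p^p\,g(u_p)^{p-1}\p g(u_p)=0\ \text{ in }\Om.
\end{equation}
If we set
\begin{equation}\label{measures}
\mu_p:=\Big(\frac{f(\D u_p)}{\La_p}\Big)^{p-1}\frac{\mL^n\llcorner\Om}{\mL^n(\Om)},\quad
M_p:=\p f(\D u_p)\,\mu_p,\quad
\nu_p:=g(u_p)^{p-1}\frac{\mL^n\llcorner\Om}{\mL^n(\Om)},
\end{equation}
then along the sequence
\begin{equation}\label{conv}
\left\{
\begin{array}{ll}
u_p\to u_\infty & \text{in }C^\gamma(\bOm;\R^N),\text{ for every }\gamma\in(0,1),\\[2pt]
\D u_p\weak\D u_\infty & \text{in }L^q(\Om;\Mat),\text{ for every }q\in(1,\infty),\\[2pt]
\La_p\to\La_\infty, & \\[2pt]
M_p\weakstar M_\infty,\ \ \nu_p\weakstar\nu_\infty & \text{as measures on }\bOm.
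\end{array}
\right.
\end{equation}
\end{theorem}

The second result expresses $M_\infty$ through the gradient of $u_\infty$. Call a sequence $(v_j)_1^\infty\subseteq C^1_0(\bOm;\R^N)$ \emph{regularising} if
\begin{equation}\label{reg}
v_j\to u_\infty\ \text{ in }(W^{1,1}_0\cap L^\infty)(\Om;\R^N),\qquad\limsup_{j\to\infty}\|f(\D v_j)\|_{L^\infty(\Om)}\le\La_\infty.
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{Hf} and \eqref{Hg}, and let $f$ be strictly convex. Then Theorem \ref{thm1} holds with the following additions.

\smallskip
\noindent{\rm(A)} There are a non-negative measure $\mu_\infty\in\mM(\bOm)$ and a Borel map $\D u_\infty^\star:\bOm\to\Mat$, equal to $\D u_\infty$ $\mL^n$-a.e.\ on $\Om$, such that $M_\infty=\p f(\D u_\infty^\star)\,\mu_\infty$. Thus, in the sense of \eqref{PDE},
\begin{equation}\label{PDE2}
\Div\big(\p f(\D u_\infty^\star)\,\mu_\infty\big)+\La_\infty\,\p g(u_\infty)\,\nu_\infty=0\ \text{ in }\Om.
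\end{equation}

\noindent{\rm(B)} We have $\mu_{p_j}\weakstar\mu_\infty$. Regularising sequences exist, and each of them has a subsequence for which one may take
\begin{equation}\label{star}
\D u_\infty^\star(x)=\begin{cases}\lim_{k\to\infty}\D v_{j_k}(x)&\text{where the limit exists},\\0&\text{elsewhere}.\end{cases}
\end{equation}
Any two maps so obtained agree $\mu_\infty$-a.e.

\smallskip
\noindent{\rm(C)} The maxima of $g(u_\infty)$ and $f(\D u_\infty^\star)$ over $\bOm$ are $1$ and $\La_\infty$ respectively, and
\begin{equation}\label{mass}
\left\{\
\begin{aligned}
\nu_\infty(\bOm)&=\nu_\infty\big(\{g(u_\infty)=1\}\big)=1,\\
\mu_\infty(\bOm)&=\mu_\infty\big(\{f(\D u_\infty^\star)=\La_\infty\}\big)\in\big[C_7/C_2,\ C_8/C_1\big].
\end{aligned}
\right.
\end{equation}
Furthermore $\mu_\infty(\p\Om)=\nu_\infty(\p\Om)=0$, and in particular $\|\D u_\infty^\star\,\mu_\infty\|(\p\Om)=0$.
\end{theorem}

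In \cite{K} the boundary is Lipschitz, and the second theorem assumes that $f$ is a quadratic form and that $C_7=C_8$. By \eqref{Hf}(c) such a form is positive definite, hence strictly convex. One then takes $C_1=C_2=2$, as in \cite[Remark 13]{K}, and \eqref{mass} becomes the identity $\mu_\infty(\bOm)=C_8/C_1$ stated there. So Theorems \ref{thm1} and \ref{thm2} contain the two theorems of \cite{K} in full.

The paper is organised around three simplifications. In Section \ref{sec2} we turn the constrained problem \eqref{Pp} into an inequality valid for all maps. In Section \ref{sec3} this inequality gives the convergence of the minima, the Euler--Lagrange system and the bounds on the multiplier, and Section \ref{sec4} completes the proof of Theorem \ref{thm1}. In Section \ref{sec5} a logarithmic cut-off produces a regularising sequence with no reference to the geometry of $\p\Om$. In Section \ref{sec6} we show that the gradients of any regularising sequence form a minimising sequence for a convex functional. They therefore converge, and $M_\infty=\p f(\D u_\infty^\star)\mu_\infty$ is the Euler--Lagrange equation of that functional. The weak limit of $\D u_p\,\mu_p$ never has to be studied. Section \ref{sec7} checks the constants on an example.

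The $L^p$ scheme, the measures \eqref{measures} and the definition \eqref{star} are taken from \cite{K}, and the convexity step in Lemma \ref{lemJ} is a one-sided form of \cite[Lemma 14]{K}. Our computation of the mass of $\nu_\infty$ follows \cite{CDJ}, where scalar functions are also regularised by truncation and convolution. The other devices are classical: exact penalisation of a constraint, the logarithmic cut-off, the midpoint argument from the Hilbert projection theorem, and a perturbation in the manner of Minty.

\section{Preliminaries and consequences of the hypotheses}\label{sec2}

Sobolev maps with zero boundary values are extended by zero to $\R^n$. By $W^{1,\infty}_0(\Om;\R^N)$ we mean the Lipschitz maps on $\R^n$ which vanish off $\Om$; for Lipschitz domains this is the usual space. The space $C^1_0(\bOm;\R^N)$ consists of those among them whose gradient on $\Om$ extends continuously to $\bOm$. Weak* convergence in the space $\mM(\bOm)$ of finite Radon measures is tested against $C(\bOm)$. We write $d:=\dist(\cdot,\R^n\setminus\Om)$, so that $\max d=R_\Om$. Joining a point to a nearest boundary point shows that
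\begin{equation}\label{dist}
|v|\le\|\D v\|_{L^\infty(\Om)}\,d\qquad\text{for }v\in W^{1,\infty}_0.
\end{equation}

Let $p_0:=n+1$. For $p\in[p_0,\infty]$ we abbreviate
\[
\mX_p:=W^{1,\al p}_0(\Om;\R^N),\qquad F_p(v):=\|f(\D v)\|_{L^p(\Om)},\qquad G_p(v):=\|g(v)\|_{L^p(\Om)},
\]
and we let $L_p$ be the infimum of $F_p$ over $\{v\in\mX_p:G_p(v)=1\}$. The spaces $\mX_p$ decrease with $p$, while $F_p$ and $G_p$ increase. By Morrey's theorem, applied in a ball containing $\Om$, the space $\mX_p$ embeds compactly in $C^\gamma(\bOm;\R^N)$ for $\gamma<1-n/(\al p)$.

Conditions \eqref{Hf}(c) and \eqref{Hg}(b) show that $f$ and $g$ vanish at the origin, are positive elsewhere, and increase strictly along rays. Integrating the logarithmic derivative along a ray gives, for $t>0$,
\begin{equation}\label{rays}
\left\{\
\begin{aligned}
&f(tX)\ge\min\{t^{C_1},t^{C_2}\}f(X),\\
&\min\{t^{C_7},t^{C_8}\}\,g(\eta)\le g(t\eta)\le\max\{t^{C_7},t^{C_8}\}\,g(\eta).
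\end{aligned}
\right.
\end{equation}
In particular, $s_\eta$ is well defined and $\{g\le1\}$ is compact. Treating the bounded set $\{f\le1\}$ separately, we also obtain from \eqref{Hf}(d)
\begin{equation}\label{growth}
|\p f(X)|\le C\big(1+|X|^{\al-1}\big)\le C'\big(1+f(X)\big).
\end{equation}

Beyond basic Sobolev and measure theory, we use only the following standard theorem, which \cite{K} uses as well (see \cite{AF} or \cite[Chapter 8]{D}). \emph{If $B$ is a ball, $1<r<\infty$, and $h$ is continuous and quasiconvex with $0\le h(X)\le C(1+|X|^r)$, then $v\mapsto\int_Bh(\D v)\,\d\mL^n$ is sequentially weakly lower semicontinuous on $W^{1,r}(B;\R^N)$.} For $q\ge1$ the function $h=f^q$ is quasiconvex by Jensen's inequality. Taking $B\supseteq\Om$ and using $f(0)=0$, we see that
\begin{equation}\label{lsc}
F_q\text{ is sequentially weakly lower semicontinuous on }\mX_q,\quad p_0\le q<\infty.
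\end{equation}

The next inequality removes the constraint.

\begin{lemma}\label{lemS}
Let $a:=C_1/C_8$ and $b:=C_2/C_7$. For $p\in[p_0,\infty)$ we have $L_p<\infty$ and
\begin{equation}\label{S}
F_p(v)\ge L_p\min\big\{G_p(v)^a,\,G_p(v)^b\big\}\qquad\text{for all }v\in\mX_p.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemS}]
We may assume $v\ne0$. By \eqref{rays}, the continuous function $t\mapsto G_p(v/t)$ takes every positive value. Hence $v=tw$ with $t>0$ and $G_p(w)=1$, and $L_p\le F_p(w)<\infty$. If $t\ge1$, then \eqref{rays} gives $G_p(v)\le t^{C_8}$ and $F_p(v)\ge t^{C_1}L_p\ge G_p(v)^aL_p$. If $t\le1$, it gives $G_p(v)\le t^{C_7}$ and $F_p(v)\ge t^{C_2}L_p\ge G_p(v)^bL_p$.
\end{proof}

\section{The $L^p$ problems and their limit as $p\to\infty$}\label{sec3}

One compactness argument serves both for fixed $p$ and for $p\to\infty$.

\begin{lemma}\label{lemC}
Let $(p_j)_1^\infty\subseteq[p_0,\infty)$ either be constant or tend to $\infty$, and let $p$ be its limit. Suppose that $v_j\in\mX_{p_j}$, $G_{p_j}(v_j)=1$ and $\sup_jF_{p_j}(v_j)<\infty$. Then a subsequence converges to some $v\in\mX_p$, uniformly and also weakly in $\mX_q$ for each finite $q\in[p_0,p]$. Along it,
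\[
G_p(v)=1,\qquad F_p(v)\le\liminf_{j\to\infty}F_{p_j}(v_j).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemC}]
Let $q\in[p_0,p]$ be finite. For large $j$ we have $F_q(v_j)\le F_{p_j}(v_j)$, so by \eqref{Hf}(d) a tail of the sequence is bounded in $\mX_q$. The case $q=p_0$ yields a subsequence with a uniform limit $v$. By reflexivity, this same subsequence converges weakly to $v$ in each $\mX_q$, and \eqref{lsc} gives $F_q(v)\le\liminf_jF_{p_j}(v_j)$. Now take $q=p$ if $p<\infty$, and let $q\to\infty$ otherwise. In the latter case $\D v$ is bounded by \eqref{Hf}(d), so $v\in\mX_\infty$. Finally, $G_{p_j}(v)\to G_p(v)$ and
\[
|G_{p_j}(v)-1|\le\|g(v)-g(v_j)\|_{L^\infty(\Om)}\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{propE}
For every $p\in[p_0,\infty]$, the infimum $L_p$ is positive and is attained by some $u_p$. One can choose $u_\infty$ and $p_j\to\infty$ so that $L_{p_j}\to\La_\infty:=L_\infty$ and the first two limits in \eqref{conv} hold. Moreover, $\La_\infty$ satisfies \eqref{bounds}.
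\end{proposition}

\begin{proof}[Proof of Proposition \ref{propE}]
For finite $p$, apply Lemma \ref{lemC} to a minimising sequence to obtain $u_p$.

The map $v=s_\eta R_\Om^{-1}d\,\eta$ satisfies $G_\infty(v)=1$ and $|\D v|\le s_\eta/R_\Om$. By \eqref{Hf}(d), this proves the upper bound in \eqref{bounds}, and so $L_\infty<\infty$. For any $v\in\mX_\infty$ with $G_\infty(v)=1$ we have $G_p(v)\to1$ and $F_p(v)\le F_\infty(v)$. Hence \eqref{S} gives $\limsup_{p\to\infty}L_p\le L_\infty$. We may therefore apply Lemma \ref{lemC} to the minimisers $u_p$ as $p\to\infty$. It yields $p_j\to\infty$ and a limit $u_\infty\in\mX_\infty$ with $G_\infty(u_\infty)=1$ and
\[
L_\infty\le F_\infty(u_\infty)\le\liminf_{j\to\infty}L_{p_j}\le\limsup_{j\to\infty}L_{p_j}\le L_\infty.
\]
Weak convergence in every $\mX_q$, $q<\infty$, implies the first two limits in \eqref{conv}. For each $p\le\infty$ the constraint forces $u_p\neq0$, so $L_p=F_p(u_p)>0$.

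For the lower bound, note that $u_\infty$ takes values in $\{g\le1\}=\overline{\{g<1\}}$. Applying \eqref{dist} to $g(u_\infty)$ and then \eqref{Hf}(d), we get
\[
\frac{C_4^{1/\al}}{\diam(\Om)\|\p g\|_{L^\infty(\{g\le1\})}}\le C_4^{1/\al}\|\D u_\infty\|_{L^\infty(\Om)}\le\La_\infty^{1/\al}+C_3^{1/\al}.\qedhere
\]
\end{proof}

Differentiating \eqref{S} at its equality case produces the multiplier together with its bounds.

\begin{lemma}\label{lemEL}
For each $p\in[p_0,\infty)$ there is $\La_p>0$ with $aL_p^p\le\La_p^p\le bL_p^p$ such that $u_p$ solves \eqref{ELp} weakly. In the notation \eqref{measures}, this means
\begin{equation}\label{weakp}
\int_\bOm\D\phi:\d M_p=\La_p\int_\bOm\p g(u_p)\cdot\phi\,\d\nu_p\qquad\text{for all }\phi\in\mX_p.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemEL}]
Define linear functionals on $\mX_p$ by
\[
A(\phi):=\fint_\Om f(\D u_p)^{p-1}\p f(\D u_p):\D\phi\,\d\mL^n,\quad
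B(\phi):=\fint_\Om g(u_p)^{p-1}\p g(u_p)\cdot\phi\,\d\mL^n.
\]
By \eqref{growth}, $|\p(f^p)(X)|\le C(1+|X|^{\al p-1})$, and $u_p,\phi$ are bounded. So we may differentiate under the integral sign: the derivatives of $F_p(u_p+t\phi)^p$ and $G_p(u_p+t\phi)^p$ at $t=0$ are $pA(\phi)$ and $pB(\phi)$. Put $v=u_p+t\phi$ in the $p$-th power of \eqref{S}. Equality holds at $t=0$, so comparing right derivatives gives
\[
A(\phi)\ge L_p^p\min\big\{aB(\phi),\,bB(\phi)\big\}\qquad\text{for all }\phi\in\mX_p.
\]
Using $\pm\phi$, we see that $A$ vanishes on the kernel of $B$. Since $B(u_p)\ge C_7>0$, it follows that $A=\lambda B$ for some $\lambda\in\R$. Choosing $\phi$ with $B(\phi)=\pm1$ and recalling $a\le b$, we obtain $aL_p^p\le\lambda\le bL_p^p$. Set $\La_p:=\lambda^{1/p}$. Then \eqref{weakp} is the identity $A=\La_p^pB$ divided by $\La_p^{p-1}$.
\end{proof}

\section{The limiting divergence system, part I}\label{sec4}

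\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p\to\infty$ along the sequence of Proposition \ref{propE}. Lemma \ref{lemEL} shows that $\La_p/L_p\to1$, so $\La_p\to\La_\infty$. It also shows that
\[
\kappa_p:=(L_p/\La_p)^{p-1}\le\max\{1,1/a\}.
\]
H\"older's inequality and the definitions \eqref{measures} give
\begin{equation}\label{masses}
\mu_p(\bOm)\le\kappa_p,\qquad\int_\bOm f(\D u_p)\,\d\mu_p=\kappa_pL_p,\qquad\nu_p(\bOm)\le1=\int_\bOm g(u_p)\,\d\nu_p.
\end{equation}
By \eqref{growth}, also $\|M_p\|(\bOm)\le C'\kappa_p(1+L_p)$. Hence, along a subsequence, $\mu_p,M_p,\nu_p$ have weak* limits $\mu_\infty,M_\infty,\nu_\infty$. Since $\p g(u_p)\to\p g(u_\infty)$ uniformly, \eqref{weakp} passes to the limit for $\phi\in C^1_0(\bOm;\R^N)$ and gives \eqref{PDE}. The remaining assertions are in Proposition \ref{propE} and Lemma \ref{lemEL}.
\end{proof}

The last relation in \eqref{masses} passes to the limit too, giving $\nu_\infty(\bOm)\le1=\int_\bOm g(u_\infty)\,\d\nu_\infty$. Since $g(u_\infty)\le1$ on $\bOm$ and $g(u_\infty)=0$ on $\p\Om$, we conclude that
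\begin{equation}\label{nu}
\nu_\infty(\bOm)=\nu_\infty\big(\{g(u_\infty)=1\}\big)=1,\qquad\nu_\infty(\p\Om)=0.
\end{equation}

\section{Regularisation near the boundary}\label{sec5}

\begin{lemma}\label{lemR}
If $f$ is convex, there is a regularising sequence in $C^\infty_c(\Om;\R^N)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemR}]
Let $\ell:=\|\D u_\infty\|_{L^\infty(\Om)}$, and define on $\Om$
\[
\chi_j:=\max\Big\{0,\ 1-\frac1j\log\frac{R_\Om}{d}\Big\},\qquad w_j:=\chi_j\,u_\infty.
\]
The function $\chi_j$ is Lipschitz, takes values in $[0,1]$, and vanishes where $d\le R_\Om e^{-j}$. Further, $\chi_j\to1$ pointwise and $d\,|\D\chi_j|\le1/j$ a.e. Since $|u_\infty|\le\ell d$ by \eqref{dist},
\[
|w_j-u_\infty|\le\frac{\ell d}{j}\log\frac{R_\Om}{d}\le\frac{\ell R_\Om}{j},\qquad
|\D w_j-\chi_j\D u_\infty|=|u_\infty|\,|\D\chi_j|\le\frac{\ell}{j}.
\]
Thus $w_j\to u_\infty$ uniformly and in $W^{1,1}$. We have $f(\chi_j\D u_\infty)\le f(\D u_\infty)\le\La_\infty$ a.e., and $f$ is Lipschitz on $\{|X|\le2\ell\}$. Hence $f(\D w_j)\le\La_\infty+C/j$ a.e.

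Let $v_j$ be a standard mollification of $w_j$, at a scale so small that $v_j\in C^\infty_c(\Om;\R^N)$ and $\|v_j-w_j\|_{W^{1,1}\cap L^\infty}\le1/j$. By Jensen's inequality, $f(\D v_j)\le\La_\infty+C/j$.
\end{proof}

\section{The limiting divergence system, part II}\label{sec6}

In this section $f$ is strictly convex, all integrals are over $\bOm$, and $\mu_\infty$ is the limit of $\mu_{p_j}$ found in Section \ref{sec4}. Set
\[
E:=\La_\infty\int\p g(u_\infty)\cdot u_\infty\,\d\nu_\infty,
\]
and define on $C(\bOm;\Mat)$ the convex functional
\[
J(Y):=\int\big(f(Y)-\La_\infty\big)\,\d\mu_\infty-\int Y:\d M_\infty+E.
\]

\begin{lemma}\label{lemJ}
We have $J\ge0$. Every regularising sequence satisfies
\begin{equation}\label{min}
J(\D v_j)\to0,\qquad\int\D v_j:\d M_\infty\to E,\qquad\int\big(f(\D v_j)-\La_\infty\big)\,\d\mu_\infty\to0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemJ}]
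By convexity,
\[
f(Y)-\p f(\D u_p):Y\ge f(\D u_p)-\p f(\D u_p):\D u_p.
\]
Integrate with respect to $\mu_p$. On the right, use \eqref{masses} for the first term and \eqref{weakp} with $\phi=u_p$ for the second. This gives
\[
\int f(Y)\,\d\mu_p-\int Y:\d M_p\ge L_p\,\mu_p(\bOm)-\La_p\int\p g(u_p)\cdot u_p\,\d\nu_p.
\]
No gradient of $u_p$ remains in the integrands. Each term converges as $p=p_j\to\infty$, and the limit inequality is $J(Y)\ge0$.

The second limit in \eqref{min} follows from \eqref{PDE} with $\phi=v_j$, because $v_j\to u_\infty$ uniformly. By continuity, $\max_\bOm f(\D v_j)=\|f(\D v_j)\|_{L^\infty(\Om)}$. So \eqref{reg} shows that the last integral in \eqref{min} has non-positive upper limit. Together with $J\ge0$, this forces the first and third limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(v_j)_1^\infty$ be any regularising sequence; Lemma \ref{lemR} provides one. By \eqref{Hf}(d), there is $\rho$ such that $|\D v_j|\le\rho$ on $\bOm$ for all $j$.

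\smallskip
\noindent\emph{Step 1: the gradients converge.} Let $\Delta(X,Y):=f(X)+f(Y)-2f\big(\frac{X+Y}2\big)\ge0$. Since $J\ge0$,
\[
\begin{aligned}
\int\Delta(\D v_j,\D v_k)\,\d\mu_\infty&=J(\D v_j)+J(\D v_k)-2J\Big(\frac{\D v_j+\D v_k}2\Big)\\
&\le J(\D v_j)+J(\D v_k),
\end{aligned}
\]
which tends to $0$ as $j,k\to\infty$. By strict convexity, for each $\e>0$ the function $\Delta$ is bounded below by a positive constant on the compact set $\{|X|,|Y|\le\rho,\ |X-Y|\ge\e\}$. Hence $(\D v_j)$ is Cauchy in $\mu_\infty$-measure. It also converges to $\D u_\infty$ in $L^1(\Om)$. So a subsequence converges both $\mu_\infty$-a.e.\ on $\bOm$ and $\mL^n$-a.e.\ on $\Om$.

Along this subsequence, define $V:=\D u_\infty^\star$ by \eqref{star}. Then $V$ is a bounded Borel version of $\D u_\infty$, and \eqref{reg} gives $f(V)\le\La_\infty$ at every point of $\bOm$. Interlacing two regularising sequences gives a third, so up to a $\mu_\infty$-nullset $V$ does not depend on the choices made. This proves (B).

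\smallskip
\noindent\emph{Step 2: the equation.} Let $Z\in C(\bOm;\Mat)$ and $t\in\R$. By Lemma \ref{lemJ} and dominated convergence,
\[
\begin{aligned}
0&\le\lim_{k\to\infty}\big[J(\D v_{j_k}+tZ)-J(\D v_{j_k})\big]\\
&=\int\big(f(V+tZ)-f(V)\big)\,\d\mu_\infty-t\int Z:\d M_\infty.
\end{aligned}
\]
The right side vanishes at $t=0$, so its derivative there is zero:
\[
\int\p f(V):Z\,\d\mu_\infty=\int Z:\d M_\infty.
\]
As $Z$ is arbitrary, $M_\infty=\p f(V)\,\mu_\infty$. This proves (A).

\smallskip
\noindent\emph{Step 3: concentration and mass.} The third limit in \eqref{min} gives $\int(f(V)-\La_\infty)\,\d\mu_\infty=0$. Since $f(V)\le\La_\infty$, we have $f(V)=\La_\infty$ $\mu_\infty$-a.e. The second limit in \eqref{min} and Step 2 give $\int\p f(V):V\,\d\mu_\infty=E$. After division by $\La_\infty$, this reads
\[
\int\frac{\p f(V):V}{f(V)}\,\d\mu_\infty=\int\p g(u_\infty)\cdot u_\infty\,\d\nu_\infty.
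\]
The left integrand lies in $[C_1,C_2]$, and by \eqref{nu} the right side lies in $[C_7,C_8]$. Therefore $C_7/C_2\le\mu_\infty(\bOm)\le C_8/C_1$. In particular $\mu_\infty\neq0$, so $f(V)$ attains the value $\La_\infty$.

Finally, apply this to the compactly supported sequence of Lemma \ref{lemR}. For it, $V=0$ on $\p\Om$, whereas $f(V)=\La_\infty>0$ $\mu_\infty$-a.e. Hence $\mu_\infty(\p\Om)=0$. Together with \eqref{nu}, this proves (C).
\end{proof}

\section{An explicit example}\label{sec7}

The following variant of \cite[Section 7]{K} illustrates the mass formula for non-quadratic $f$. Let $\Om$ be the ball of radius $R$ about the origin, and let $f=|\cdot|^\al$ and $g=|\cdot|^\sigma$ with $\al,\sigma>1$. Then $C_1=C_2=\al$ and $C_7=C_8=\sigma$. By \eqref{dist}, for any unit vector $e\in\R^N$ the cone $u(x)=(1-|x|/R)e$ attains \eqref{Pinf}, and $\La_\infty=R^{-\al}$. Put
\[
\nu:=\delta_0,\qquad\mu:=\frac{\sigma}{\al R\,\mathcal H^{n-1}(\mathbb S^{n-1})}\,\frac{\mL^n\llcorner\Om}{|x|^{n-1}}.
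\]
We have $\p f(\D u)=-\al R^{1-\al}\,e\otimes x/|x|$. Integration along radii gives, for every $\phi\in C^1_0(\bOm;\R^N)$,
\[
\int_\bOm\p f(\D u):\D\phi\,\d\mu=\sigma R^{-\al}\,e\cdot\phi(0)=\La_\infty\int_\bOm\p g(u)\cdot\phi\,\d\nu.
\]
So $(u,\mu,\nu)$ solves \eqref{PDE2}, and $\mu(\bOm)=\sigma/\al=C_8/C_1$, in agreement with \eqref{mass}.

\end{document}
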